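# Infrared Flow Approach to the Bosonic Lattice Polaron: The Zone-Edge Kink Within and Beyond the Fröhlich Paradigm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state dispersion of an impurity that hops on an optical lattice and is dressed by the phonons of a one-dimensional condensate. Mean-field theory gives this dispersion a kink at the edge of the Brillouin zone, in a regime where the operator valued flow equations of Christ, Bermes and Grusdt fail. They left open whether the kink is physical. We prove that it is, using two truncation-free inequalities for the flow of the exact energy with an infrared cutoff. We determine the exact dispersion in the limit of a dense condensate for every hopping, and give explicit conditions under which a true kink is present at all sufficiently large finite densities. This holds for the Fröhlich Hamiltonian. It also holds when two-phonon scattering is included for all modes above an arbitrary fixed momentum, for every repulsion and for a range of attractions. For the Fröhlich Hamiltonian we further prove that the dispersion is continuously differentiable at small hopping, so the kink signals a quantum phase transition.

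## I. Introduction

A particle moving through a deformable medium carries a cloud of excitations, and the most basic property of the resulting polaron is its dispersion. For gapped phonons with Fröhlich coupling, general theorems exclude sharp transitions of the ground state [1]. They do not cover the gapless Bogoliubov phonons of a Bose-Einstein condensate (BEC).

For an impurity on an optical lattice, Grusdt *et al.* [2] found by mean-field (MF) theory that the dispersion is strongly renormalized at the edge of the Brillouin zone (BZ). Christ, Bermes and Grusdt [3] considered a one-dimensional BEC, added two-phonon scattering, and introduced operator valued flow equations. These truncated equations confirm MF theory at moderate parameters but fail once the renormalization is strong. There MF theory produces a kink, whose status was left open. The same work found that two-phonon terms counteract the renormalization for repulsive interactions, and that it appears for attractive ones instead. Recent related studies treat baths that themselves live on a lattice, variationally or in small systems [4].

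Accuracy of MF energies cannot settle the question, since arbitrarily weak tunneling between two crossing branches would round the kink. For an impurity without a lattice, Lamacraft [5] and Schecter *et al.* [6] argued that soft phonons can suppress such tunneling and leave a cusp at momentum $\pi n_0$. They used an approximate mapping to the Ohmic spin-boson model. The transition in that model is understood by scaling arguments [7], and rigorously through long-range Ising models [8–10]. The same physical mechanism operates here. The lattice polaron is not a two-level system, however, and we work directly with its Hamiltonian.

Section II defines the model and Section III states the results. Section IV derives the flow inequalities and uses them to prove the existence of the kink. The appendices treat stability, the dense limit and the smooth phase.

## II. The Model

We set $\hbar=c=\xi=1$, where $c$ is the speed of sound and $\xi$ the healing length. The impurity has hopping $J>0$, lattice spacing $a$ and Wannier density $w(x)=e^{-x^2/\ell^2}/(\sqrt\pi\,\ell)$. It couples with strength $g=g_{\rm IB}\neq0$ to an infinite condensate of density $n_0$. The phonon dispersion and the Bogoliubov mode functions are given by

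$$
\omega_k=|k|\sqrt{1+k^2/2},\qquad f_k^\pm=\frac{u_k\pm v_k}{\sqrt{2\pi}}=\frac1{\sqrt{2\pi}}\Big(\frac{k^2}{2+k^2}\Big)^{\pm1/4}.
$$

Let $\hat H_f=\int dk\,\omega_k\hat a_k^\dagger\hat a_k$ and $\hat P=\int dk\,k\,\hat a_k^\dagger\hat a_k$. After the Lee-Low-Pines transformation, and up to constants, the Hamiltonian at quasimomentum $q$ is [3]

$$
\hat{\mathcal H}_q=\hat H_f+\int dx\,w(x)\hat{\mathcal V}(x)-2J\cos(aq-a\hat P),\tag{1}
$$

$$
\hat{\mathcal V}(x)=g\sqrt{n_0}\int dk\,f_k^+\big(\hat a_ke^{ikx}+\text{h.c.}\big)+g:\!\hat\Phi^\dagger(x)\hat\Phi(x)\!:,
$$

$$
\hat\Phi(x)=\frac1{\sqrt{2\pi}}\int_{|k|\ge k_*}dk\,\big(u_k\hat a_k+v_k\hat a^\dagger_{-k}\big)e^{ikx}.
$$

The one-phonon part of (1) is $\int dk\,U_k(\hat a_k+\hat a_k^\dagger)$, with $U_k=g\sqrt{n_0}f_k^+e^{-k^2\ell^2/4}$. It has no infrared cutoff.

The two-phonon part is that of Ref. [3], kept for $|k|\ge k_*$. Here $k_*\in(0,\infty]$ is arbitrary, and $k_*=\infty$ gives the Fröhlich Hamiltonian. Some such cutoff is needed to use (1) as it stands, because $\int v_k^2\,dk$ diverges at small $k$ [11]. Moreover, for any $g<0$ and any $J$, the energy is unbounded below once $k_*$ is small enough (Appendix A). In Ref. [3] the finite momentum grid plays this role. We assume throughout that

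$$
g>-\pi k_*/\sqrt2,\tag{2}
$$

which guarantees stability and is no restriction in the Fröhlich case.

The dispersion $E(q)=\inf\operatorname{spec}\hat{\mathcal H}_q$ is even and $2\pi/a$-periodic. We use the abbreviations

$$
s_0=2Ja,\qquad \kappa=2Ja^2,\qquad \nu=n_0a,\qquad \gamma=\frac{g^2n_0}{2\sqrt2\,\pi}.
$$

Thus $s_0$ is the largest bare velocity, and $U_k^2\le\gamma|k|$ with asymptotic equality as $k\to0$.

Since $\|\partial_q^2\hat{\mathcal H}_q\|\le\kappa$, the function $E(q)-\kappa q^2/2$ is concave. Hence the *edge velocity*

$$
s_E=E'(\pi/a-0)=-E'(\pi/a+0)\ge0
$$

exists. A kink at the zone edge means $s_E>0$.

For $0\le\sigma\le k_*$, we write $\hat{\mathcal V}_\sigma$, $\hat{\mathcal H}_q^\sigma$ and $E_\sigma(q)$ for the quantities obtained by switching off the one-phonon coupling of the modes $|k|<\sigma$. These modes remain in the Hilbert space.

## III. Results

### Brief Overview and Main Theorem

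The *dense limit* is $a\to0$ and $\ell\to0$ at fixed $g$, $k_*$, $\nu$ and $s_0$. It includes the choice $\ell=a/\sqrt2$ of Ref. [3]. In this limit $n_0\xi\to\infty$, so the gas is weakly interacting, as Bogoliubov theory requires.

For a velocity $|s|<1$, define

$$
d_\sigma(s)=\int_{\sigma\le|k|<k_*}\frac{(f_k^+)^2\,dk}{\omega_k-sk},\qquad d^\pm(s)=\int_{|k|\ge k_*}\frac{(f_k^\pm)^2\,dk}{\omega_k-sk}.
$$

Let $s_*=\sup\{s\in[0,1):1+g\,d^-(s)>0\}$. As $d^-(0)=\sqrt2/(\pi k_*)$, condition (2) gives $s_*>0$. Set

$$
e_\sigma(s)=-g^2\nu\Big[d_\sigma(s)+\frac{d^+(s)}{1+g\,d^+(s)}\Big],\qquad I_\sigma(p)=\sup_{|s|<s_*}\big[e_\sigma(s)+sp\big],\tag{3}
$$

$$
\mathcal E_\sigma(\theta)=\min_{p\in\mathbb R}\big[I_\sigma(p)-s_0\cos(\theta-p)\big].\tag{4}
$$

We drop the index $\sigma$ on $e$, $I$ and $\mathcal E$ when it is zero. Physically, $I(p)/a$ is the least classical energy of a phonon cloud with momentum $p/a$, and $\mathcal E$ is the dense limit of the MF dispersion. Let $\mathcal M$ be the set of minimizers of $I(p)+s_0\cos p$ in $[0,\pi]$.

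**Theorem 1.** *Let $s_0,\nu>0$ and $k_*\in(0,\infty]$ be arbitrary, and let $g\ne0$ satisfy (2). In the dense limit:*

*(a) For each fixed $\sigma$, including $\sigma=0$, $aE_\sigma(\theta/a)\to\mathcal E_\sigma(\theta)$ uniformly in $\theta$.*

*(b) The exact edge velocity obeys*

$$
\min_{p\in\mathcal M}s_0\sin p\;\le\;\liminf s_E\;\le\;\limsup s_E\;\le\;\max_{p\in\mathcal M}s_0\sin p .
$$

*If $0\notin\mathcal M$, the left side is positive. The exact dispersion then has a kink for all sufficiently small nonzero $a$ and $\ell$.*

The lower bound in (b) is the main result. It does not follow from (a), because it takes the limit $q\to\pi/a$ at finite density.

**Corollary 2.** *Let $M=-e''(0)$. The kink is present for all sufficiently small $a$ and $\ell$ if $s_0M>1$. It is also present, whatever the value of $g$, if $s_0\ge1.39$.*

*Proof.* We have $I(p)=I(0)+p^2/2M+o(p^2)$, so $s_0M>1$ implies $0\notin\mathcal M$. Also $I(p)\le I(0)+|p|$. If $s_0\ge1.39$, then $3\pi/4<s_0(1+1/\sqrt2)$, so $p=3\pi/4$ gives a lower value of $I(p)+s_0\cos p$ than $p=0$. ∎

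The second condition includes $J=0.7c/a$, the hopping at which Ref. [3] observed the MF kink in the Fröhlich model.

### A. Fröhlich Hamiltonian

For $k_*=\infty$ the integral in (3) is elementary:

$$
e(s)=-\frac{g^2\nu}{2\sqrt{1-s^2}},\qquad s_0M=\beta:=Ja^2g^2n_0 .
$$

The kink thus occurs for $\beta>1$ in the dense limit, even when the bare impurity is subsonic. The following converse holds at every density.

**Theorem 3.** *Let $k_*=\infty$, $s_0<1$ and $\bar\beta:=\beta/(1-s_0)^3<1$. Then $E$ is continuously differentiable, and*

$$
|E'(q)-E'(q')|\le\frac{\kappa}{1-\bar\beta}\,|q-q'|\qquad\text{for all }q,q'.
$$

*In particular, $s_E=0$.*

The proof is in Appendix C. At every fixed $g$ and $\nu$, a sufficiently dense system therefore has both a smooth and a kinked phase as $J$ is varied. In the dense limit the transition lies in the window $(1-s_0)^3\le\beta\le1$, which closes for slow impurities.

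### B. The Extended Bogoliubov Fröhlich Hamiltonian

With two-phonon terms, Eq. (3) gives

$$
M=g^2\nu\Big[d_0''(0)+\frac{(d^+)''(0)}{[1+g\,d^+(0)]^2}\Big],\qquad d_0''(0)+(d^+)''(0)=\tfrac12 .
$$

Two-phonon scattering lowers $M$ for repulsion and raises it for attraction. This accounts for the asymmetry found in Ref. [3].

Repulsion does not eliminate the kink, however. For $g>0$ and $k_*\to0$ we have $d^+(0)\to1/2$ and $s_0M\to\beta/(1+g/2)^2$. Hence, if

$$
\beta>(1+g/2)^2,\tag{5}
$$

then for every sufficiently small $k_*$ the exact dispersion has a kink at all large densities. Some repulsion satisfies (5) as soon as $4Ja^2n_0>1$. A subsonic example is $J=0.4c/a$, $g=2c$, with three bosons per lattice spacing.

## IV. Formalism

### A. Overview of the Infrared Flow

We lower $\sigma$ and follow the exact energy near the zone edge. Adding soft modes shell by shell is a standard idea [12]. Here we need no ground state vector, no spectral gap and no small coupling.

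Define

$$
D_\sigma(h)=E_\sigma(\pi/a)-E_\sigma(\pi/a-h)+\kappa h^2/2 .
$$

We use three elementary properties.

**(P1)** $D_\sigma$ is even and convex, with $D_\sigma(0)=0$. Thus $D_\sigma(h)/h$ is nondecreasing for $h>0$, and $s_E=\lim_{h\downarrow0}D_0(h)/h$.

**(P2)** $E_\sigma(q)$ is jointly continuous in $q$ and $\sigma\ge0$ (Appendix A).

**(P3)** For $\sigma>0$, the modes $|k|<\sigma$ enter only through $\hat H_f$ and $\hat P$. They carry a momentum $p$ at an energy cost of at least $|p|$, and many very soft phonons approach this cost. Therefore

$$
E_\sigma(q)=\inf_p\big[E_\sigma^>(q-p)+|p|\big],
$$

where $E^>_\sigma$ is the energy with these modes removed. In particular, $E_\sigma$ is 1-Lipschitz. It is also unchanged if we remove only the shell

$$
\Sigma=\{\sigma-\delta\le|k|<\sigma\},\qquad 0<\delta<\sigma .
$$

Let $\hat K(q)$ be $\hat{\mathcal H}_q^\sigma$ on the Fock space without $\Sigma$. Then $\inf\operatorname{spec}\hat K(q)=E_\sigma(q)$, and

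$$
\hat{\mathcal H}_q^{\sigma-\delta}=\hat K(q-\hat P_\Sigma)+\hat H_\Sigma+\hat\phi_\Sigma .
$$

Here $\hat P_\Sigma$, $\hat H_\Sigma$ and $\hat\phi_\Sigma=\int_\Sigma U_k(\hat a_k+\hat a_k^\dagger)\,dk$ are the momentum, energy and coupling of the shell.

Away from the zone edge, a new shell lowers the energy by at least the amount gained by a cloud moving at velocity $s$. At the edge, we show that it gains at most this amount, up to a small recoil correction. The shell also takes up momentum, which moves the sloping part of the dispersion toward the edge. If this happens fast enough, the slope survives down to $\sigma=0$.

### B. The Flow Inequalities

Write $\omega_k^\pm=\omega_k\pm\kappa k^2/2$, and let $0<s<1$.

**Lemma 4.** *Let $p=\int_\Sigma kU_k^2(\omega_k^+-sk)^{-2}dk$. For every $q$,*

$$
E_{\sigma-\delta}(q)\le E_\sigma(q-p)+sp-\int_\Sigma\frac{U_k^2\,dk}{\omega_k^+-sk}.
$$

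*Proof.* Take the product of a near-minimizer of $\hat K(q-p)$ and a coherent state on $\Sigma$ with amplitude $\alpha_k=-U_k/(\omega_k^+-sk)$. In this state $\hat P_\Sigma$ has mean $p$ and variance $\int_\Sigma k^2\alpha_k^2$. Expand $\hat K(q-\hat P_\Sigma)$ about $q-p$. The linear term averages to zero, and the remainder is at most $\kappa/2$ times the variance. This gives the bound $E_\sigma(q-p)+\int_\Sigma(\omega_k^+\alpha_k^2+2U_k\alpha_k)$, which is the claim. ∎

**Lemma 5.** *Suppose that $\omega_\sigma^->s\sigma$, and that $D_\sigma(h)\le sh$ for some $h\ge\omega_\sigma/s$. Then, as $\delta\to0$,*

$$
E_{\sigma-\delta}(\pi/a)\ge E_\sigma(\pi/a)-\int_\Sigma\frac{U_k^2\,dk}{\omega_k^--sk}-O(\delta^{3/2}).
$$

*Proof.* Put $\bar E=E_\sigma(\pi/a)$, $\hat K=\hat K(\pi/a)$ and $\hat S=\partial_q\hat K(\pi/a)$. By (P1),

$$
D_\sigma(y)\le sy\qquad(0\le y\le h).\tag{6}
$$

*Step 1: reduction to one phonon in the shell.* The operator $\hat T=\hat{\mathcal H}^\sigma_{\pi/a}-\bar E\ge0$ conserves the phonon number in $\Sigma$. Suppose the shell contains phonons $k_1,\dots,k_n$ with $n\ge1$. By (P3), $\omega_k\ge|k|$ and (6),

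$$
\hat T\ge E_\sigma(\pi/a-k_1)+\omega_{k_1}-\bar E\ge(1-s)(\sigma-\delta).
$$

Also $\hat H_\Sigma\le\hat T+4J$, because $E_\sigma$ varies by at most $4J$. On the sectors $n\ge1$, the operator $\hat H_\Sigma+1$ is therefore bounded by a multiple of $\hat T$, uniformly for small $\delta$.

By the Cauchy-Schwarz inequality,

$$
\pm\hat\phi_\Sigma\le\|U/\sqrt\omega\|_{L^2(\Sigma)}(\hat H_\Sigma+1).
$$

So the restriction of $\hat\phi_\Sigma$ to the sectors $n\ge1$ is bounded below by $-\epsilon\hat T$, with $\epsilon=O(\sqrt\delta)$.

Let $\Psi$ be normalized, with components $\Psi_0$ and $\Psi_1(k)$ for $n=0$ and $n=1$. Set $\hat T_k=\hat K(\pi/a-k)+\omega_k-\bar E$. Dropping nonnegative terms and completing a square, we get

$$
\begin{aligned}
\langle\Psi|\hat T+\hat\phi_\Sigma|\Psi\rangle&\ge\int_\Sigma dk\Big[(1-\epsilon)\langle\Psi_1(k)|\hat T_k|\Psi_1(k)\rangle+2U_k\operatorname{Re}\langle\Psi_0|\Psi_1(k)\rangle\Big]\\
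&\ge-\frac1{1-\epsilon}\int_\Sigma dk\,U_k^2\,\langle\Psi_0|\hat T_k^{-1}|\Psi_0\rangle .
\end{aligned}\tag{7}
$$

*Step 2: the slope of the energy bounds the velocity operator.* Fix $k\in\Sigma$ with $k>0$. For small $\delta$ we have $\omega_k^->sk$. Put

$$
y=\omega_k^-/s\le h,\qquad \hat A=\hat K-\bar E+\omega_k^-\ge\omega_k^- .
$$

Taylor's formula and (6) give

$$
\hat K\pm y\hat S\ge\hat K(\pi/a\pm y)-\kappa y^2/2\ge\bar E-D_\sigma(y)\ge\bar E-\omega_k^- .
$$

This says that $\hat A\pm y\hat S\ge0$. Hence $\hat B=\hat A^{-1/2}\hat S\hat A^{-1/2}$ has norm at most $s/\omega_k^-$.

Taylor's formula also gives $\hat T_{\pm k}\ge\hat A\mp k\hat S>0$. Inversion reverses operator inequalities, so

$$
\hat T_k^{-1}+\hat T_{-k}^{-1}\le\hat A^{-1/2}\frac{2}{1-k^2\hat B^2}\hat A^{-1/2}\le\frac1{\omega_k^--sk}+\frac1{\omega_k^-+sk}.
$$

Inserting this in (7) proves the lemma. ∎

### C. Solving the Flow

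For $k>0$, the momentum taken up by the shell per unit width is

$$
\Pi_k(s)=kU_k^2\big[(\omega_k^+-sk)^{-2}-(\omega_k^++sk)^{-2}\big].
$$

It increases with $s$. The following criterion holds for arbitrary model parameters.

**Proposition 6.** *Let $0<s<1$ and $\zeta=12\kappa\gamma/(1-s)^2$. Suppose that $\sigma_0\in(0,k_*]$ and $\lambda$ satisfy*

$$
(2\zeta+\kappa)\sigma_0\le1-s,\qquad \frac{\omega_{\sigma_0}}{s\sigma_0}\le\lambda<\inf_{0<k\le\sigma_0}\Pi_k(s),\tag{8}
$$

$$
D_{\sigma_0}(\lambda\sigma_0)\ge(s+\zeta\sigma_0)\lambda\sigma_0 .\tag{9}
$$

*Then $E(\pi/a+h)\le E(\pi/a)-s|h|+\kappa h^2/2$ for all $h$. In particular, $s_E\ge s$.*

*Proof.* Define

$$
F(\sigma)=D_\sigma(\lambda\sigma)-(s+\zeta\sigma)\lambda\sigma .
$$

This function is continuous, and $F(\sigma_0)\ge0$. We show that $F(\sigma)=0$ implies $F(\sigma-\delta)>0$ for all small $\delta>0$.

At such a zero, put $r=s+\zeta\sigma$, $h=\lambda\sigma$ and $h'=h-\lambda\delta$. By (8), we have $\lambda>1$, $rh\ge\omega_\sigma$ and

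$$
\omega_\sigma^\pm-r\sigma\ge(1-s)\sigma/2 .\tag{10}
$$

The same condition gives $r<1$. Both lemmas therefore apply with velocity $r$.

The momentum in Lemma 4 is $p=\delta\,\Pi_\sigma(r)+o(\delta)$, which exceeds $\lambda\delta$ for small $\delta$. Thus $h'+p\ge h$, and (P1) gives

$$
D_\sigma(h'+p)\ge r(h'+p).
$$

Now use Lemma 5 at $q=\pi/a$ and Lemma 4 at $q=\pi/a-h'$:

$$
\begin{aligned}
D_{\sigma-\delta}(h')&\ge D_\sigma(h'+p)-rp-\tfrac\kappa2\big[(h'+p)^2-h'^2\big]-\delta R-o(\delta)\\
&\ge rh'-\delta\big[\kappa h\,\Pi_\sigma(r)+R\big]-o(\delta).
\end{aligned}
$$

Here $R$ is the difference between the two shell integrals per unit width,

$$
R=U_\sigma^2\sum_\pm\frac{\kappa\sigma^2}{(\omega_\sigma^-\pm r\sigma)(\omega_\sigma^+\pm r\sigma)} .
$$

From (10), $U_\sigma^2\le\gamma\sigma$ and $\sigma\le h$, we obtain

$$
\Pi_\sigma(r)<\frac{4\gamma}{(1-s)^2},\qquad R\le\frac{8\kappa\gamma h}{(1-s)^2}.
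$$

Consequently, for small $\delta$,

$$
F(\sigma-\delta)=D_{\sigma-\delta}(h')-(r-\zeta\delta)h'\ge\delta\big[\zeta h-\kappa h\,\Pi_\sigma(r)-R\big]-o(\delta)>0 .
$$

If $F(\sigma_1)<0$ for some $\sigma_1<\sigma_0$, the first zero of $F$ above $\sigma_1$ would contradict this. Hence $F\ge0$ on $(0,\sigma_0]$.

Finally, fix $h>0$. For $\sigma\le\min(\sigma_0,h/\lambda)$, (P1) gives $D_\sigma(h)\ge sh$. Letting $\sigma\to0$ by (P2) yields $D_0(h)\ge sh$. ∎

As $\sigma_0\to0$, a value of $\lambda$ satisfying (8) exists precisely when

$$
\Gamma(s):=\frac{4\gamma s^2}{(1-s^2)^2}>1 .
$$

The overlap of two coherent clouds with velocities $\pm s$ scales as $\sigma^{\Gamma(s)}$. The criterion thus reproduces the threshold that the scaling arguments of Refs. [5–7] suggest.

### D. The Initial Condition: Proof of Theorem 1(b)

Part (a), and the locally uniform convergence $I_\sigma\to I$ as $\sigma\to0$, are proved in Appendix B.

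The function $I$ is even, convex and 1-Lipschitz, with a strict minimum at $0$. It follows that all minimizers of $I(p)+s_0\cos p$ lie in $(-\pi,\pi)$, and that $s_0\sin p\le1$ at each of them. Thus $s_-=\min_{\mathcal M}s_0\sin p$ lies in $(0,1]$ if $0\notin\mathcal M$. If $0\in\mathcal M$, the lower bound is trivial.

*Lower bound.* Fix $0<s<s'<s_-$. The product $\kappa\gamma$, and hence $\zeta$, is constant in the dense limit. Choose $\sigma_0\le\min(1,k_*)$, independent of $a$, so small that

- $2\zeta\sigma_0<1-s$ and $\zeta\sigma_0<s'-s$;
- $I_{\sigma_0}(p)+s_0\cos p$ has a minimizer $p_0$ with $s_0\sin p_0\ge s'$.

Using $p_0$ as a trial value in (4) gives, for $\vartheta>0$,

$$
\mathcal E_{\sigma_0}(\pi-\vartheta)\le I_{\sigma_0}(p_0)+s_0\cos(p_0+\vartheta)\le\mathcal E_{\sigma_0}(\pi)-s'\vartheta+s_0\vartheta^2/2 .
$$

By part (a), therefore,

$$
\lim\,aD_{\sigma_0}(\vartheta/a)\ge s'\vartheta .\tag{11}
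$$

For $k,\kappa,\ell\le1$ we have $1\le\omega_k^+/k<2$ and $U_k^2\ge\gamma k\sqrt{2/(3e)}$. These bounds imply $\inf_{k\le1}\Pi_k(s)>\gamma s/5$.

Take $\lambda=\gamma s/5$, which is a fixed multiple of $1/a$. Then (8) holds for small $a$. So does (9), by (11) with the fixed number $\vartheta=a\lambda\sigma_0$. Proposition 6 gives $s_E\ge s$ for all small $a$ and $\ell$, and $s<s_-$ was arbitrary.

*Upper bound.* By (P1), $s_E\le aD_0(\vartheta/a)/\vartheta$. Let $p_\vartheta$ be a minimizer in (4) for $\sigma=0$ and $\theta=\pi-\vartheta$. Taylor's formula gives

$$
\mathcal E(\pi)-\mathcal E(\pi-\vartheta)\le s_0\vartheta\sin p_\vartheta+s_0\vartheta^2/2 .
$$

Part (a) then yields $\limsup s_E\le s_0\sin p_\vartheta+s_0\vartheta$. As $\vartheta\to0$, the points $p_\vartheta$ accumulate only on $\mathcal M\cup(-\mathcal M)$. ∎

## V. Summary and Outlook

We have shown that the zone-edge kink of the lattice Bose polaron belongs to the exact dispersion at large finite density, and we have determined the dispersion and its edge velocity in the dense limit. The results include supersonic hoppings, where the operator valued flow equations are unreliable. Two-phonon scattering shifts the threshold $s_0M=1$ but does not remove the kink on the repulsive side. In the Fröhlich model, the kink disappears at a quantum phase transition as the hopping is reduced.

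Three limitations remain.

1. Theorem 1 gives no numerical value for the required density, so it does not decide the particular points with $a=\xi/5$ plotted in Ref. [3]. Proposition 6 reduces that task to a pair of energy bounds at one finite cutoff.
2. With two-phonon terms, the required density may depend on $k_*$. We have not proved that the kink persists when $k_*\to0$ at fixed density.
3. We have not treated attractions beyond (2), where the negative-energy mode reported in Ref. [3] arises.

Proposition 6 uses only the reflection symmetry and stability of the modes above $k_*$. It should therefore also be useful for models with phonon-phonon interactions among those modes.

## Appendix A: Stability

For amplitudes with $\int\omega_k|\alpha_k|^2<\infty$, define

$$
\mathscr H_\sigma[\alpha]=\int\omega_k|\alpha_k|^2+2g\sqrt\nu\int_{|k|\ge\sigma}f_k^+\operatorname{Re}\alpha_k+g|\Phi_\alpha|^2,\qquad \mathscr P[\alpha]=\int k|\alpha_k|^2,
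$$

$$
\Phi_\alpha=\int_{|k|\ge k_*}\big(f_k^+\operatorname{Re}\alpha_k+if_k^-\operatorname{Im}\alpha_k\big).
$$

The real and imaginary parts of $\alpha$ decouple. Since $d^+\le d^-$, the Cauchy-Schwarz inequality gives

$$
|\Phi_\alpha|^2\le d^-(s)\int_{|k|\ge k_*}(\omega_k-sk)|\alpha_k|^2 .\tag{A1}
$$

For $|s|<s_*$, the quadratic part of $\mathscr H_\sigma-s\mathscr P$ is therefore positive definite. Completing squares shows that the minimum of this functional is $e_\sigma(s)$, attained at a real amplitude $\alpha^s$. In particular, $e_\sigma$ is concave and $\mathscr P[\alpha^s]=-e_\sigma'(s)$.

**Lemma 7.** *For $|s|<s_*$,*

$$
\hat H_f+\hat{\mathcal V}_\sigma(0)-s\hat P\ge e_\sigma(s)/a-C_s,
$$

*where $C_s$ depends only on $s$, $g$ and $k_*$.*

*Proof.* For the modes $|k|<k_*$, completing the square gives the lower bound $-g^2n_0d_\sigma(s)$. Displace the other modes by $\alpha^s/\sqrt a$, which is square integrable on $|k|\ge k_*$. This produces the second term of $e_\sigma(s)/a$ and leaves

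$$
\hat Q=\int_{|k|\ge k_*}(\omega_k-sk)\,\hat a_k^\dagger\hat a_k+g:\!\hat\Phi^\dagger(0)\hat\Phi(0)\!:.
$$

Write $\hat\Phi(0)=\hat A_1+\hat A_2^\dagger$. Here $\hat A_j=\int_{|k|\ge k_*}\varphi_j(k)\hat a_k$ and $(\varphi_1,\varphi_2)=(u,v)/\sqrt{2\pi}$. The commutator $[\hat A_2,\hat A_2^\dagger]=\int_{|k|\ge k_*}\varphi_2^2$ is finite. This settles the case $g\ge0$.

For $g<0$, let $G_{ij}=\int_{|k|\ge k_*}\varphi_i\varphi_j/(\omega_k-sk)$. By Bessel's inequality, $\hat Q$ is at least the normal-ordered quantization of

$$
\mathfrak r(z)=\sum_{ij}\bar z_i(G^{-1})_{ij}z_j+g|z_1+\bar z_2|^2 .
$$

This form is positive definite by (A1), and it contains no $z_1^2$ term. It can therefore be written as

$$
\mathfrak r=\mu|z_1+\mu_1z_2+\mu_2\bar z_2|^2+\mathfrak r'(z_2),
$$

with $\mu>0$ and $\mathfrak r'$ a sum of squares of real linear forms in $z_2,\bar z_2$. Each normal-ordered square differs from a nonnegative operator by a multiple of $[\hat A_2,\hat A_2^\dagger]$. ∎

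Apply the lemma with $s=0$ and coupling $g/(1-\epsilon)$, for small $\epsilon>0$. Averaging over $\hat{\mathcal V}_\sigma(x)=e^{-ix\hat P}\hat{\mathcal V}_\sigma(0)e^{ix\hat P}$ gives

$$
\hat{\mathcal H}_q^\sigma\ge\epsilon\hat H_f-C(n_0+1)-2J .\tag{A2}
$$

We also use the standard bounds

$$
\|\hat a(\varphi)\psi\|\le\|\varphi/\sqrt\omega\|\,\|\hat H_f^{1/2}\psi\|,\qquad \|\hat a^\dagger(\varphi)\psi\|\le\|\hat a(\varphi)\psi\|+\|\varphi\|\,\|\psi\|.\tag{A3}
$$

The function $f^+/\sqrt\omega$ is square integrable on $\mathbb R$. So are $u/\sqrt\omega$, $v/\sqrt\omega$ and $v$ on $|k|\ge k_*$. Thus (1) defines a closed form on the form domain of $\hat H_f$.

By (A2), $\langle\hat H_f\rangle$ is bounded on near-minimizers, uniformly in $\sigma$. By (A3), a change of $\sigma$ then changes $E_\sigma$ by at most a constant times the norm of $U/\sqrt\omega$ on the affected shell. This proves (P2).

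Finally, fix $g<0$ and consider the coherent state with $\alpha_k=itf_k^-/\omega_k$ on $|k|\ge k_*$. By Jensen's inequality for the average over $w$, its energy is at most

$$
t^2\big[d^-(0)-|g|\,(d^-(0)-O(1))^2\big]+2J\qquad(k_*\to0).
$$

For small $k_*$ this tends to $-\infty$ as $t\to\infty$, whatever the value of $J$. For the static impurity, compare Ref. [13].

## Appendix B: Coherent State Mean Field Theory

We prove Theorem 1(a). Classical limits of ground state energies are known for related models; see Refs. [14,15].

*The classical problem.* We claim that

$$
I_\sigma(p)=\inf\{\mathscr H_\sigma[\alpha]:\mathscr P[\alpha]=p\}.\tag{B1}
$$

The inequality $\le$ follows from the definition of $e_\sigma$ as a minimum. If $p=-e_\sigma'(s)$ for some $|s|<s_*$, then $\alpha^s$ gives equality.

If $p>0$ lies beyond this range, take $s$ close to $s_*$ and supply the missing momentum by a purely imaginary amplitude. For $s_*=1$, choose one supported at very small $k>0$. For $s_*<1$, choose a multiple of $if_k^-/(\omega_k-s_*k)$ on $|k|\ge k_*$. In both cases the cost per unit momentum is arbitrarily close to $s_*$. Letting $s\uparrow s_*$ proves (B1), and $p<0$ follows by symmetry.

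We have $I_\sigma\ge I$, and $\mathscr H_\sigma[\alpha]\to\mathscr H_0[\alpha]$ for each $\alpha$ as $\sigma\to0$. So (B1) implies $I_\sigma\to I$. The convergence is locally uniform because these functions are 1-Lipschitz.

*Upper bound.* Amplitudes in $L^2$ are dense in the energy norm. For such an amplitude, use the coherent state $\alpha/\sqrt a$ at $q=\theta/a$. The first two terms of (1), multiplied by $a$, have expectations whose sum converges to $\mathscr H_\sigma[\alpha]$. For the hopping term, dominated convergence gives

$$
\langle e^{-ia\hat P}\rangle=\exp\Big[\frac1a\int|\alpha_k|^2(e^{-iak}-1)\Big]\longrightarrow e^{-i\mathscr P[\alpha]}.
$$

With (B1), this shows $\limsup aE_\sigma(\theta/a)\le\mathcal E_\sigma(\theta)$.

*Lower bound.* By (A3) and dominated convergence, for $n_0\ge1$,

$$
\pm\big[\hat{\mathcal V}_\sigma(x)-\hat{\mathcal V}_\sigma(0)\big]\le\eta(x)(\hat H_f+n_0).\tag{B2}
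$$

Here $\eta$ is bounded, independent of $n_0$, and tends to zero as $x\to0$.

Choose a real smooth function $\chi$ supported in $[-1,1]$ with $\int\chi^2=1$. Put $\hat\chi_y=a^{1/4}\chi(\sqrt a(\hat P-y))$. Then $\int dy\,\hat\chi_y^2=1$, and $\hat\chi_y$ commutes with $\hat H_f$ and with the hopping term. Plancherel's identity gives

$$
\int dy\,\hat\chi_y\hat{\mathcal V}_\sigma(0)\hat\chi_y=\int dx\,\rho(x)\hat{\mathcal V}_\sigma(x),
$$

where $\rho$ is a probability density of width of order $\sqrt a$. Both $\rho$ and $w$ concentrate at $0$, so (B2) yields

$$
\hat{\mathcal H}^\sigma_q\ge\int dy\,\hat\chi_y\big[\hat H_f+\hat{\mathcal V}_\sigma(0)-2J\cos(aq-a\hat P)\big]\hat\chi_y-o(1)(\hat H_f+n_0).
$$

On the range of $\hat\chi_y$ we have $|\hat P-y|\le a^{-1/2}$. Apply Lemma 7 for each $s$ in a fixed finite symmetric set $\mathcal T\subset(-s_*,s_*)$ that contains a nonzero velocity. With $p=ay$, the result is

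$$
a\hat{\mathcal H}^\sigma_{\theta/a}\ge\min_p\Big\{\max_{s\in\mathcal T}\big[e_\sigma(s)+sp\big]-s_0\cos(\theta-p)\Big\}-o(1)(a\hat H_f+1).
$$

By (A2), $a\langle\hat H_f\rangle$ is bounded on near-minimizers, so the error vanishes in the dense limit.

Now let $\mathcal T$ increase to a dense set. The maxima converge locally uniformly to $I_\sigma$, and the minimizing $p$ stay bounded. Hence $\liminf aE_\sigma(\theta/a)\ge\mathcal E_\sigma(\theta)$. The convergence is uniform in $\theta$ because $aE_\sigma(\theta/a)$ is periodic and $s_0$-Lipschitz. ∎

## Appendix C: The Smooth Phase

We prove Theorem 3. We use a representation by phonon lines, related to that of Ref. [16], and the coupling of birth-death processes used in Refs. [17,18].

*Phonon lines.* A line is a triple $x=(k,t_1,t_2)$ with $0<t_1<t_2<T$. Its length is $\tau=t_2-t_1$, and its weight is

$$
m(dx)=U_k^2e^{-\omega_k\tau}dk\,dt_1dt_2 .
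$$

Let $P_t$ be the total momentum of the lines present at time $t$. The Dyson series gives

$$
Z_T(q)=\langle0|e^{-T\hat{\mathcal H}_q}|0\rangle=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^nm(dx_i)\,\exp\Big[2J\int_0^T\cos(aq-aP_t)\,dt\Big].
$$

All terms are positive, so they define a probability measure $\mu_q$ on configurations of lines.

After the sign change $\hat a_k\to-\operatorname{sgn}(g)\hat a_k$, the same expansion shows that $e^{-T\hat{\mathcal H}_q}$ preserves positivity in the momentum representation. It also shows that $e^{-\hat{\mathcal H}_q}|0\rangle$ is strictly positive almost everywhere in every phonon number sector. Vectors dominated pointwise by a multiple of this one are dense. It follows that $E^{(T)}(q)=-T^{-1}\ln Z_T(q)$ converges to $E(q)$ as $T\to\infty$. Moreover,

$$
\partial_qE^{(T)}(q)=\frac{s_0}T\int_0^T\big\langle\sin(aq-aP_t)\big\rangle_{\mu_q}dt .\tag{C1}
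$$

*Coupling.* The measure $\mu_q$ is reversible for an auxiliary process in which each line dies at rate one and new lines are born at rate $b(x)\,m(dx)$, where

$$
b(x)=\exp\Big[2J\int_{t_1}^{t_2}\big(\cos(aq-aP_t-ak)-\cos(aq-aP_t)\big)dt\Big]\le e^{s_0|k|\tau}.
$$

Let $b'$ be the birth rate for a quasimomentum $q'$ and a configuration with momentum $P'_t$. The mean value theorem gives

$$
|b-b'|\le e^{s_0|k|\tau}\,\kappa|k|\int_{t_1}^{t_2}\big(|q-q'|+|P_t-P_t'|\big)dt .\tag{C2}
$$

Couple the two processes as follows. Common lines are born at rate $\min(b,b')$ and die together. Unmatched lines are born at rate $|b-b'|$, in the process with the larger rate.

Since $s_0<1$, the total birth rate is bounded. The coupled process thus returns to the empty state in finite mean time. It has a stationary law, whose marginals are $\mu_q$ and $\mu_{q'}$.

In this law, let $\varrho(t)$ be the mean of $\sum|k|$ over the unmatched lines present at time $t$. It bounds $\langle|P_t-P_t'|\rangle$. By stationarity it equals the mean rate at which this sum is created:

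$$
\varrho(t)=\int m(dx)\,\mathbf 1_{t_1<t<t_2}\,|k|\,\langle|b-b'|\rangle\le\int\frac{|k|U_k^2\,dk}{(\omega_k-s_0|k|)^2}<\infty .
$$

Inserting (C2) into the same identity, with $\varrho_*=\sup_t\varrho(t)$, we find

$$
\varrho_*\le2\kappa\int\frac{k^2U_k^2\,dk}{(\omega_k-s_0|k|)^3}\,\big(|q-q'|+\varrho_*\big)\le\bar\beta\,\big(|q-q'|+\varrho_*\big).
$$

The last step uses $\omega_k-s_0|k|\ge(1-s_0)\omega_k$ and $2\int k^2U_k^2\omega_k^{-3}dk\le g^2n_0/2$.

Hence $|q-q'|+\varrho_*\le|q-q'|/(1-\bar\beta)$. By (C1), $\partial_qE^{(T)}$ has Lipschitz constant at most $\kappa/(1-\bar\beta)$, uniformly in $T$. This property passes to the pointwise limit $E$. ∎
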